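\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\End}{End}

\title{Feedback limits the amplification of Hopf bifurcations\\ in coupled cell networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Rink and Sanders \cite{RS13} showed that a generic Hopf bifurcation in a feed-forward chain of $N$ cells creates oscillations of amplitude $\sim|\lambda|^{1/(2\cdot 3^{N-2})}$. We ask whether other architectures can do as well. We treat homogeneous networks with arbitrary feedback, provided that their input maps form a semigroup or their cells have sufficiently many internal variables. Our main result has two parts. In a strongly connected network, generic Hopf bifurcations are never amplified: amplitudes are $\cO(|\lambda|^{1/2})$, whatever the multiplicity and Jordan structure of the critical eigenvalue. And among all these networks with $N$ cells the chain is the best amplifier: none exceeds its rate, and any that equals it is a chain, up to additional forward arrows and a loop between the first two cells. Both statements follow from a \L ojasiewicz inequality with explicit exponents for a single strongly connected component.
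\end{abstract}

\section{Introduction}\label{sec:intro}
This paper concerns the size of the oscillations that bifurcate in homogeneous network equations
\begin{align}\label{network}
\dot x_p=f(x_{\sigma_0(p)},x_{\sigma_1(p)},\ldots,x_{\sigma_k(p)};\lambda)\quad\mbox{for}\ p=1,\ldots,N\,.
\end{align}
The cell states $x_p$ lie in a finite dimensional real vector space $V$. The input maps $\sigma_0={\rm id},\sigma_1,\ldots,\sigma_k$ are arbitrary maps from the set of cells to itself, and $f$ is smooth with $f(0;\lambda)=0$. Writing $\fa_i:=D_if(0;0)$ and $(B_ix)_p:=x_{\sigma_i(p)}$, the linearization at $(x;\lambda)=(0;0)$ is
\begin{align}\label{matrix}
L=B_0\otimes\fa_0+\ldots+B_k\otimes\fa_k\,.
\end{align}
We call $\lambda=0$ a {\it Hopf point} of frequency $\omega_0>0$ if $\pm i\omega_0$ are eigenvalues of $L$ and no other integer multiple of $i\omega_0$ is. The network may force these eigenvalues to have high multiplicity and long Jordan blocks. A {\it small periodic solution} is a solution of period $2\pi/\omega$ for which $|\lambda|$, $|\omega-\omega_0|$ and the supremum norm $\|x\|$ are all sufficiently small.

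The classical Hopf theorem gives $\|x\|\sim|\lambda|^{1/2}$. In the feed-forward chain, with cells $0,\ldots,N-1$ and $\sigma_i(j)=\max\{j-i,0\}$, cell $j\geq1$ generically reaches the much larger amplitude $\sim|\lambda|^{1/(2\cdot3^{j-1})}$, see \cite{RS13}. This gain has been proposed as the reason why such chains abound in larger networks \cite{GPSZ}. The proposal raises two questions. Is feed-forward structure needed for amplification? And could a different wiring of the same cells amplify more?

To answer them, let us say that cell $q$ is {\it upstream} of cell $p$ if some composition of input maps sends $p$ to $q$. Cells that are upstream of each other form a {\it component}. A component without inputs from outside is a {\it source}, and a network with only one component is {\it strongly connected}. A network is {\it chain-like} if its cells can be numbered $0,\ldots,N-1$ so that every cell $j\geq1$ receives an input from cell $j-1$, and no arrow runs from a higher to a lower number, except possibly from $1$ to $0$. We assume throughout:
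\begin{itemize}
\item[(H)] The input maps are closed under composition, or else $\dim V\geq 2m^2$, where $m$ is the number of cells in the largest component.
\end{itemize}
The first alternative is the semigroup setting of \cite{RS13,RS14,RS15}. Every network can be brought into it by adding its indirect inputs as arrows, which does not change the components. The second alternative puts no condition on the architecture. Our main result is the following.

\begin{theorem}\label{mainthm}
Assume {\rm (H)} and let $\lambda=0$ be a Hopf point of (\ref{network}). Under generic conditions on $f$, there is a constant $C$ such that the following holds for all small periodic solutions.
\begin{itemize}
\item[1.] If the network is strongly connected, then $\|x\|\leq C|\lambda|^{1/2}$.
\item[2.] For every network with $N\geq3$ cells, $\|x\|\leq C|\lambda|^{1/Q}$ with $Q=2\cdot3^{N-2}$.
\item[3.] If such a network is not chain-like, then $Q$ can be replaced by $\frac79Q$.
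\end{itemize}
\end{theorem}

``Generic'' means that a finite Taylor polynomial of $f(\cdot\,;0)$ avoids a closed semialgebraic set of codimension at least two. Hence, for an open and dense set of one-parameter families, the conclusion holds at every Hopf point. The first estimate is attained by ordinary Hopf bifurcations and the second by the chain. Periodic solutions do bifurcate whenever the net number of eigenvalues crossing the imaginary axis at $i\omega_0$ is nonzero \cite{CMY}.

Theorem \ref{mainthm} follows from an estimate for one component $K$ with $m$ cells. Call $K$ {\it uniform} if all its cells receive the same number of inputs from within $K$, counted with multiplicity. Sources and single cells are uniform. Define
\begin{align}\label{exponents}
\mu(K):=\begin{cases}2&\mbox{if $K$ is uniform,}\\ 2m&\mbox{otherwise,}\end{cases}\qquad\quad \nu(K):=2^{m+1}-1\,.
\end{align}
We shall prove that the small periodic responses of $K$ to any forcing $h$ of the same period generically satisfy
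\begin{align}\label{key}
\|x_K\|\leq C\left(|\lambda|^{1/\mu(K)}+\|h\|^{1/\nu(K)}\right).
\end{align}
For $m=1$ this is the familiar cube root response of a forced oscillator. The content of (\ref{key}) lies in the components with feedback. It says that $m\geq2$ cells tied into one component extract at most a root of order $2^{m+1}-1$ from their input, whereas $m$ cells in series extract a root of order $3^m$. The dependence on $m$ cannot be avoided: Proposition \ref{driven} gives networks with just three components and arbitrarily strong amplification.

The rate $|\lambda|^{1/6}$ in the chain of three cells was discovered and proved in \cite{GNS,GS06,EG,GP}, and \cite{RS13} treats chains of any length. Elmhirst and Golubitsky \cite{EG} also found networks with nilpotent Hopf bifurcations that grow at or below the classical rate. Amplified steady states have been classified in layered \cite{Soares} and in general feed-forward networks \cite{GNR22,GNR25}, and in chains headed by a ring \cite{NRS16}. For applications to signal amplification we refer to \cite{ACPQS}. The growth rates in feed-forward networks are computed one cell at a time, which is impossible inside a feedback loop. For networks with feedback there are general reduction methods \cite{RS14,NRS17}, but to our knowledge no general bounds on Hopf amplitudes have been published.

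The closest antecedent of part 1 that we know of concerns steady states at a {\it simple} eigenvalue in regular networks. Stewart and Golubitsky \cite{SG} found that for scalar cells these bifurcations can generically be more degenerate than a pitchfork, and Stewart \cite{Stewart} studied how higher dimensional cells remove such degeneracies. The idea that path-connectedness and extra internal variables together produce a cubic term should be credited to that work. We also use the hidden symmetries of \cite{RS14}, and our semialgebraic approach to genericity is modelled on equivariant bifurcation theory \cite{Field}.

Our proof does not compute any branches. We show instead that a periodic solution that is too large can be turned into an exact solution of a truncated equation at $\lambda=0$, by a very small change of the nonlinear Taylor coefficients. A dimension count shows that this is impossible near generic coefficients.

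We do not know whether (H) can be dropped. We do not treat networks with symmetric inputs, and we do not claim that $\nu(K)$ for $m\geq2$, or $\mu(K)$ for non-uniform $K$, is optimal.

The plan is as follows. Section \ref{sec:example} solves an example by hand. Section \ref{sec:component} describes the structure of a component, and Section \ref{sec:readout} contains the linear algebra through which (H) enters. In Section \ref{sec:reduced} we derive a reduced equation, and in Section \ref{sec:analysis} we prove (\ref{key}). Section \ref{sec:network} combines the components into a cell-by-cell version of Theorem \ref{mainthm}, and ends with the example just mentioned and a result on steady states.

\section{A chain with feedback}\label{sec:example}
The following example displays the mechanism behind part 1 of Theorem \ref{mainthm}. It is not used later. We take a chain with states $x_0,\ldots,x_n\in\C$, where $n\geq2$, and let every cell sense the last one with a strength $c\in\R$:
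\begin{align}\label{example}
\dot x_j=\left(i+\lambda-|x_j|^2-c|x_n|^2\right)x_j-x_{\max\{j-1,0\}}\,.
\end{align}

\begin{proposition}
Equations (\ref{example}) have a branch of solutions $x_0=0$, $x_j=b_je^{it}$ for $j=1,\ldots,n$, with
$$|b_j|\sim|\lambda|^{1/(2\cdot3^{j-1})}\ \mbox{if}\ c=0\,,\qquad |b_j|\sim|\lambda|^{3^{n-j}/2}\ \mbox{if}\ c\neq0\,.$$
\end{proposition}
\begin{proof}
Take the $b_j$ real and put $\eta:=\lambda-cb_n^2$. The equations become $(\eta-b_j^2)b_j=b_{j-1}$ with $b_0=0$. For small $\eta>0$ they are solved by $b_1=\sqrt\eta$ and, successively, $b_j=-b_{j-1}^{1/3}(1+o(1))$. Thus $|b_j|\sim\eta^{1/(2\cdot3^{j-1})}$. If $c=0$, then $\lambda=\eta$. If $c\neq0$, then $\lambda=\eta+cb_n^2$ is dominated by its second term, so that $\eta\sim|\lambda|^{3^{n-1}}$.
\end{proof}

Thus arbitrarily weak feedback restores the square root law, because the amplitude of the last cell shifts the effective parameter of all cells. In a general network no cell is handed this amplitude directly, and the solutions cannot be listed. The next sections deal with these two difficulties.

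\section{A strongly connected component}\label{sec:component}
In Sections \ref{sec:component} to \ref{sec:analysis} we fix a component $K$ with $m$ cells and write $\mu=\mu(K)$ and $\nu=\nu(K)$. The letters $c$ and $C$ denote positive constants that may change from line to line.

We redirect every input from outside $K$ to a dummy cell $*$ with state $x_*=0$, and set $\sigma_i(*)=*$. The input maps then generate a monoid $\Sigma$ of maps of $K\cup\{*\}$. For all $p,q\in K$ there is a $\tau\in\Sigma$ with $\tau(p)=q$. If the original input maps are closed under composition, then so are the redirected ones, because a sequence of inputs that leaves $K$ never returns to it.

We write $\gamma_f(x;\lambda)_p:=f(x_{\sigma_0(p)},\ldots,x_{\sigma_k(p)};\lambda)$ for the resulting vector field on $V^K$. Until Section \ref{sec:network}, $L$ denotes its linearization, which is a diagonal block of (\ref{matrix}). The matrices $(B_\sigma y)_p:=y_{\sigma(p)}$, with $\sigma\in\Sigma$, span an algebra $\cA\subset\End(\R^K)$. We put
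$$\cM:=\cA\otimes\End(V_\C)\subset\End(V_\C^K)\,,$$
where $V_\C$ is the complexification of $V$. This algebra contains $L$, and hence all resolvents and spectral projections of $L$. Let $P\in\cM$ be the spectral projection at $i\omega_0$ and let $E:={\rm im}\,P$. We call $K$ {\it critical} if $E\neq0$.

Following \cite{RS14}, we record all that a cell can see. Let $\cV:=V_\C^\Sigma$, with the Hermitian structure induced by an inner product on $V$, and define
$$\pi_pu:=(u_{\sigma(p)})_{\sigma\in\Sigma}\ \mbox{for}\ u\in V_\C^K\,,\qquad (A_\tau X)_\sigma:=X_{\sigma\tau}\ \mbox{for}\ X\in\cV\,.$$
We call $\pi_pu$ the {\it view} of cell $p$. We have $\pi_*=0$ and $A_\tau\pi_p=\pi_{\tau(p)}$. Since every cell of $K$ occurs in every view,
\begin{align}\label{views}
|u|\leq|\pi_pu|\leq C|u|\quad\mbox{for all}\ p\in K\,.
\end{align}

A real polynomial map $\phi:\cV\to V_\C$ with $\phi(0)=0$ defines a {\it $\Sigma$-map} $\gamma_\phi(u)_p:=\phi(\pi_pu)$. We have
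\begin{align}\label{closure}
\gamma_\phi(u)_{\sigma(p)}=\phi(A_\sigma\pi_pu)\quad\mbox{for all}\ \sigma\in\Sigma\ \mbox{and}\ p\in K\,.
\end{align}
Hence $M\gamma_\phi$ is a $\Sigma$-map for every $M\in\cM$. We call $\phi$ {\it equivariant} if $\phi(zX)=z\phi(X)$ whenever $|z|=1$.

\begin{definition}
We denote by $\cP_j$ the real vector space of maps $P\gamma_\phi|_E:E\to E$ with $\phi$ equivariant and homogeneous of degree $j$. We put $\cP:=\cP_2\oplus\ldots\oplus\cP_\nu$ and fix norms on these spaces.
\end{definition}

The spaces $\cP_j$ with $j$ even are zero, and $\cP_1$ contains $(L-i\omega)|_E$ for all $\omega\in\R$.

Equivariant maps cannot separate two cells whose views differ only by a phase. For $u\neq0$ we therefore introduce on $K$ the pseudometric
$$\delta^u(p,q):=\min_{|z|=1}\frac{|\pi_pu-z\pi_qu|}{|u|}\,.$$
Strong connectivity implies that only finitely many phases matter. Let $\Omega$ be the group of $m!$-th roots of unity.

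\begin{lemma}\label{phases}
There is a $C$ such that $\min_{\zeta\in\Omega}|\pi_pu-\zeta\pi_qu|\leq C\,\delta^u(p,q)\,|u|$ for all $u\neq0$ and $p,q\in K$.
\end{lemma}
\begin{proof}
Let $z$ realize the minimum in $\delta^u(p,q)$ and put $\varepsilon:=|\pi_pu-z\pi_qu|$. Choose $\tau\in\Sigma$ with $\tau(p)=q$ and let $q_j:=\tau^j(p)$. Applying $A_\tau^j$ gives $|\pi_{q_j}u-z\pi_{q_{j+1}}u|\leq C\varepsilon$, and hence
$$|\pi_{q_j}u-z^l\pi_{q_{j+l}}u|\leq C\varepsilon\quad\mbox{for}\ 0\leq j<j+l\leq m\,.$$
If $q_m=*$, then (\ref{views}) yields $|u|\leq C\varepsilon$ and any $\zeta$ will do. Otherwise $q_0,\ldots,q_m$ all lie in $K$, so $q_j=q_{j+l}$ for some such $j$ and $l$. Then $|1-z^l|\,|u|\leq C\varepsilon$. The $l$-th root of unity $\zeta$ nearest to $z$ thus satisfies $|z-\zeta|\,|u|\leq C\varepsilon$, which proves the lemma.
\end{proof}

For $0\neq u\in E$ we define the phase-shifted synchrony space
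$$\Delta(u):=\{v\in E\ |\ \pi_pv=\zeta\pi_qv\ \mbox{for all}\ p,q\in K,\ \zeta\in\Omega\ \mbox{with}\ \pi_pu=\zeta\pi_qu\}\,.$$
Only finitely many subspaces arise in this way. By (\ref{closure}), the view $\pi_pG(u)$ is an equivariant function of $\pi_pu$ for every $G\in\cP_j$, and this function does not depend on $p$. Therefore
\begin{align}\label{invariance}
(L-i\omega)u+G(u)\in\Delta(u)\quad\mbox{for all}\ \omega\in\R\ \mbox{and}\ G\in\cP\,.
\end{align}

\section{A linear readout}\label{sec:readout}
The function $f$ depends only on the direct inputs of a cell, whereas the maps in $\cP$ depend on its whole view. We now show that, along the critical modes, the former determine the latter.

\begin{definition}
A {\it readout} is a real linear map $T:V^{k+1}\to\cV$ such that
$$T(x_{\sigma_0(p)},\ldots,x_{\sigma_k(p)})=\pi_pu\quad\mbox{for all}\ p\in K,\ u\in E\ \mbox{and}\ x=u+\overline u\,.$$
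\end{definition}

A set of linear parts $\fa=(\fa_0,\ldots,\fa_k)$ is {\it shift invariant} if it is preserved by $\fa_0\mapsto\fa_0+t\,{\rm id}$ for all $t\in\R$. This operation replaces $L$ by $L+t$.

\begin{proposition}\label{readout}
Under {\rm (H)} there is a shift invariant semialgebraic set $Z_K\subset\End(V)^{k+1}$ with empty interior such that, for $\fa\notin Z_K$, a readout exists for every eigenvalue $i\omega_0\neq0$ of $L$.
\end{proposition}
\begin{proof}
For $x=u+\overline u$ we have $u=Px$, so that $u_{\sigma(p)}=(Mx)_p$ with $M=(B_\sigma\otimes1)P\in\cM$. If the input maps are closed under composition, then every $M\in\cM$ has the form $\sum_{i=0}^kB_i\otimes\fb_i$. This gives a readout, and we take $Z_K=\emptyset$.

In the other case, $d:=\dim V\geq2D$, where $D:=\dim\cA\leq m^2$. Call a subspace of $V_\C^K$ {\it readable} if on it every $M\in\cM$ coincides with $1\otimes\fb$ for some $\fb\in\End(V_\C)$. If $E\oplus\overline E$ is readable, then a readout exists. We allow complex $\fa$, and let $Z$ be the set of those $\fa$ for which some sum of two generalized eigenspaces of $L$ is not readable. This set is shift invariant, and it is constructible by elimination of quantifiers over $\C$. We will show that it misses a nonempty open set. It then lies in a proper algebraic subset, and we can take for $Z_K$ its set of real points.

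Fix a basis $e_1,\ldots,e_d$ of $V$ and a small ball around the point $\fa_0={\rm diag}(1,\ldots,d)$, $\fa_1=\ldots=\fa_k=0$. On this ball the spectrum of $L$ splits into $d$ groups, near $1,\ldots,d$. The spectral projection of group $j$ lies in $\cM$, is holomorphic in $\fa$, and is close to $1\otimes e_je_j^T$. Its image is therefore a graph
$$F_j=\Big\{\sum_{l=1}^dW_{lj}y\otimes e_l\ \Big|\ y\in\C^K\Big\}\,,\qquad W_{jj}=1\,,$$
with $W_{lj}\in\cA_\C$ holomorphic in $\fa$. Let $j\neq j'$ and suppose that
\begin{align}\label{span}
\mbox{the $d$ pairs $(W_{lj},W_{lj'})$ span $\cA_\C\oplus\cA_\C$.}
\end{align}
Let $x\in F_j\oplus F_{j'}$ have parameters $y,y'$, and let $M\in\cM$. Each $e_l$-component of $Mx$ equals $Wy+W'y'$ for fixed $W,W'\in\cA_\C$. By (\ref{span}) it is a fixed linear combination of the components of $x$. Thus $F_j\oplus F_{j'}$ is readable, and so are its subspaces.

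Condition (\ref{span}) says that one of finitely many holomorphic minors is nonzero. So it holds on an open dense subset of the ball as soon as it holds at one point. To find such a point, choose a basis $w_1=1,w_2,\ldots,w_D$ of $\cA$ with $w_t=B_{i(t)}w_{a(t)}$ for certain $i(t)\geq1$ and $a(t)<t$. It is obtained by enlarging a linearly independent list for as long as some $B_iw_a$ lies outside its span. Choose $2D$ distinct indices $j_1=j,j_2,\ldots,j_D$ and $j'_1=j',j'_2,\ldots,j'_D$. Keep $\fa_0={\rm diag}(1,\ldots,d)$ and, for small $\varepsilon\neq0$ and $i\geq1$, put
$$\fa_i:=\varepsilon\sum_{t\geq2,\ i(t)=i}\left(e_{j_t}e_{j_{a(t)}}^T+e_{j'_t}e_{j'_{a(t)}}^T\right).$$
Define $c_1:=1$ and $c_t:=\varepsilon c_{a(t)}/(j-j_t)\neq0$. Then $\sum_tc_tw_ty\otimes e_{j_t}$ is an eigenvector of $L$ with eigenvalue $j$ for every $y\neq0$. These vectors make up $F_j$, and the same holds for $j'$. The pairs in (\ref{span}) thus include nonzero multiples of all $(w_t,0)$ and all $(0,w_t)$.

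Consequently (\ref{span}) holds for all $j\neq j'$ on a nonempty open set. Any two generalized eigenspaces lie in some $F_j\oplus F_{j'}$, so this set misses $Z$.
\end{proof}

\section{A reduced equation}\label{sec:reduced}
After rescaling time, we look for $2\pi$-periodic solutions of
\begin{align}\label{forced}
\omega x'=\gamma_f(x;\lambda)+h(t)\,,
\end{align}
where $h$ is any continuous $2\pi$-periodic function with values in $V^K$. We apply Lyapunov--Schmidt reduction. Let $\hat x(n)$ denote the $n$-th Fourier coefficient of $x$, and put
$$\Pi x:=P\hat x(1)\in E\,,\qquad \xi(u):=ue^{it}+\overline ue^{-it}\,,\qquad F(x;\lambda):=\gamma_f(x;\lambda)-Lx\,.$$
The operator $\omega\partial_t-L:C^1\to C^0$ is Fredholm of index zero and commutes with the projection $\xi\Pi$. At a Hopf point it is injective on $\ker\Pi$ for $\omega=\omega_0$. It is therefore invertible on $\ker\Pi$ for $\omega$ near $\omega_0$, with an inverse that depends smoothly on $\omega$. Let $R_\omega$ be this inverse, composed with $1-\xi\Pi$. It acts on each Fourier coefficient by an element of $\cM$.

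With $u:=\Pi x$, equation (\ref{forced}) is equivalent to
\begin{align}\label{LS}
x=\xi(u)+R_\omega\big(F(x;\lambda)+h\big)\,,\qquad 0=(L-i\omega)u+\Pi\big(F(x;\lambda)+h\big)\,.
\end{align}
For small $\lambda$, the map $R_\omega F$ has Lipschitz constant at most $\frac12$ on a small ball in $C^0$. For $h=0$, the first equation thus has a unique small solution $x^\circ(u;\lambda,\omega)$. It is smooth in all arguments and satisfies $\|x^\circ\|\leq C|u|$. We define the {\it reduced map}
$$g(u;\lambda,\omega):=(L-i\omega)u+\Pi F(x^\circ(u;\lambda,\omega);\lambda)\,.$$
Invariance under time shifts gives $g(zu;\lambda,\omega)=zg(u;\lambda,\omega)$ for $|z|=1$. Any small solution of (\ref{forced}) satisfies $\|x-x^\circ\|\leq C\|h\|$ by the first equation in (\ref{LS}). Together with the second equation, this gives
\begin{align}\label{residual}
\|x\|\leq C(|u|+\|h\|)\qquad\mbox{and}\qquad|g(u;\lambda,\omega)|\leq C\|h\|\,.
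\end{align}
We denote by $f_j$ the homogeneous Taylor term of degree $j$ of $f(\cdot\,;0)$.

\begin{proposition}\label{structure}
Uniformly for $(\lambda,\omega)$ near $(0,\omega_0)$,
\begin{align}\label{expansion}
g(u;\lambda,\omega)=(L-i\omega)u+S_{\lambda,\omega}u+G_{\lambda,\omega}(u)+\cO(|u|^{\nu+1})\,,
\end{align}
where $S_{\lambda,\omega}\in\cP_1$ satisfies $\|S_{\lambda,\omega}\|\leq C|\lambda|$, and $G_{\lambda,\omega}\in\cP$ is continuous in $(\lambda,\omega)$. For a fixed linear part, $G_f:=G_{0,\omega_0}$ is a polynomial function of $(f_2,\ldots,f_\nu)$. If a readout exists, then this function is a submersion to $\cP$.
\end{proposition}
\begin{proof}
Write the Taylor series of $F$ in $x$ as $\sum_{l\geq1}F_l(x,\ldots,x)$, with $F_l$ multilinear. Then $F_1\in\cM$ and $\|F_1\|\leq C|\lambda|$. The homogeneous Taylor terms $x^{(j)}$ of $x^\circ$ in $u$ satisfy $x^{(1)}=(1-R_\omega F_1)^{-1}\xi(u)$ and, for $j\geq2$,
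\begin{align}\label{recursion}
x^{(j)}=(1-R_\omega F_1)^{-1}R_\omega\sum_{l\geq2}\ \sum_{j_1+\ldots+j_l=j}F_l(x^{(j_1)},\ldots,x^{(j_l)})\,.
\end{align}
Consider the trigonometric polynomials whose coefficients are $\Sigma$-maps of $u$. This class contains $\xi(u)$. By (\ref{closure}) it is closed under every $F_l$, and under operators that act on each Fourier coefficient by an element of $\cM$. So it contains every $x^{(j)}$, and $x^{(j)}$ involves only harmonics of order at most $j$.

It follows that the degree $j$ term of $g$ has the form $P\gamma_\phi|_E$. Since $g$ is equivariant, we may replace $\phi$ by its average over the circle, so this term lies in $\cP_j$. This proves (\ref{expansion}), with $S_{\lambda,\omega}u=\Pi F_1x^{(1)}$.

At $\lambda=0$ we have $F_1=0$. The degree $j$ term of $G_f$ then equals $\Pi\gamma_{f_j}(\xi(u))$ plus a polynomial function of $f_2,\ldots,f_{j-1}$. By this triangular structure, it suffices to show that the linear map $f_j\mapsto\Pi\gamma_{f_j}(\xi(\cdot))$ is onto $\cP_j$. Given an equivariant $\phi$ of degree $j$ and a readout $T$, take $f_j:=2\,{\rm Re}\,(\phi\circ T)$. Then
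$$\gamma_{f_j}(\xi(u))=e^{it}\gamma_\phi(u)+e^{-it}\overline{\gamma_\phi(u)}\,,$$
and $\Pi$ maps this to $P\gamma_\phi(u)$.
\end{proof}

\section{Analysis of the reduced equation}\label{sec:analysis}
In this section $K$ is critical. We first estimate how much the nonlinear coefficients must change to produce a prescribed value at a given point. Cells $p_1,\ldots,p_l$ are said to {\it represent} $u\neq0$ if every cell of $K$ has $\delta^u$-distance zero to exactly one of them.

\begin{lemma}\label{interpolation}
Let $u\in E$ with $0<s:=|u|\leq1$ be represented by $p_1,\ldots,p_l$. For every $b\in\Delta(u)$ there is a $G\in\cP$ with $G(u)=b$ and
$$\|G\|\leq C\,|b|\,s^{-(2l+1)}\max_i\prod_{j\neq i}\delta^u(p_i,p_j)^{-1}\,.$$
\end{lemma}
\begin{proof}
Put $X_i:=\pi_{p_i}u$ and $H_i:=X_iX_i^*$. We equip the Hermitian matrices with the real Frobenius inner product. If $X,Y\in\cV$ satisfy $\langle X,Y\rangle\geq0$, then
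\begin{align*}
2\|XX^*-YY^*\|^2&=2|X|^4+2|Y|^4-4\langle X,Y\rangle^2\\
&\geq|X-Y|^2|X+Y|^2\geq|X-Y|^2|X|^2\,.
\end{align*}
After adjusting a phase, this and (\ref{views}) give $\|H_i-H_j\|\geq s^2\delta^u(p_i,p_j)/\sqrt2$. Now define
\begin{align}\label{lagrange}
\phi(X):=\sum_{i=1}^lb_{p_i}\frac{\langle X,X_i\rangle|X|^2}{|X_i|^4}\prod_{j\neq i}\frac{\langle XX^*-H_j,H_i-H_j\rangle}{\|H_i-H_j\|^2}\,,
\end{align}
where $\langle X,X_i\rangle$ is complex linear in $X$. This polynomial is equivariant, and its terms have degrees between $3$ and $2l+1\leq\nu$. In the $i$-th summand, the part in front of the product has coefficients bounded by $C|b|s^{-3}$, and the $j$-th factor has coefficients bounded by $Cs^{-2}\delta^u(p_i,p_j)^{-1}$.

By construction $\phi(X_i)=b_{p_i}$. For any cell $p$, Lemma \ref{phases} gives an $i$ and a $\zeta\in\Omega$ with $\pi_pu=\zeta X_i$. Then $\phi(\pi_pu)=\zeta b_{p_i}=b_p$, because $b\in\Delta(u)$. Hence $\gamma_\phi(u)=b=Pb$, and $G:=P\gamma_\phi|_E$ is as required.
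\end{proof}

The next lemma is the general form of the mechanism of Section \ref{sec:example}. It says that a change of the parameter can be imitated by a change of the nonlinearity.

\begin{lemma}\label{absorption}
Let $u\in E$ with $0<s:=|u|\leq1$, and let $S\in\cP_1$. There is a $G\in\cP$ with $G(u)=Su$ and $\|G\|\leq C\|S\|s^{-\mu}$.
\end{lemma}
\begin{proof}
Write $S=P\gamma_\alpha|_E$ with $\alpha$ complex linear and $\|\alpha\|\leq C\|S\|$. We construct a real valued, circle invariant polynomial $\psi$ on $\cV$ of degree at most $\mu$, with coefficients bounded by $Cs^{-\mu}$, such that
$$\psi(0)=0\qquad\mbox{and}\qquad\psi(\pi_pu)=1\ \mbox{for all}\ p\in K\,.$$
As $\mu+1\leq\nu$, the map $G:=P\gamma_{\psi\alpha}|_E$ then has the required properties.

If $K$ is not uniform, we take $\psi(X):=1-\prod_{p\in K}\left(1-|X|^2/|\pi_pu|^2\right)$.

If $K$ is uniform, then a multiple of $B_0+\ldots+B_k$ is an irreducible stochastic matrix with positive diagonal. Its powers converge to a matrix whose rows all equal one vector $w$ with positive entries. This limit lies in $\cA$, so it equals $\sum_\sigma c_\sigma B_\sigma$ for certain $c_\sigma\in\R$. Therefore
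$$\sum_{\sigma\in\Sigma}c_\sigma|u_{\sigma(p)}|^2=\sum_{q\in K}w_q|u_q|^2=:I\geq cs^2\quad\mbox{for every}\ p\in K\,.$$
We take $\psi(X):=I^{-1}\sum_\sigma c_\sigma|X_\sigma|^2$.
\end{proof}

We use three standard facts about semialgebraic sets \cite[Chapters 2 and 4]{vdD}. Sets defined by first order formulas over $\R$ are semialgebraic. If the nonempty fibres of a semialgebraic map have dimension at most (at least) $n$, then the dimension of its domain is at most (at least) $n$ plus that of its image. Finally, $\dim(\overline Y\setminus Y)<\dim Y$ for nonempty semialgebraic $Y$.

Let $Y\subset\cP\times(0,1]$ consist of the pairs $(G,s)$ for which
\begin{align}\label{exact}
(L-i\omega)u+G(u)=0\quad\mbox{for some}\ \omega\in\R\ \mbox{and}\ u\in E\ \mbox{with}\ |u|=s\,.
\end{align}
We define the {\it exceptional set} $\cB:=\{G\in\cP\ |\ (G,0)\in\overline Y\}$.

\begin{lemma}\label{dimension}
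The set $\cB$ is closed and semialgebraic, and $\dim\cB<\dim\cP$.
\end{lemma}
\begin{proof}
For each of the finitely many spaces $\Delta$, consider the triples $(G,u,\omega)$ that solve the equation in (\ref{exact}) with $0<|u|\leq1$ and $\Delta(u)=\Delta$. The pair $(u,\omega)$ ranges over a set of dimension at most $\dim_\R\Delta+1$. For each such pair, (\ref{invariance}) and Lemma \ref{interpolation} show that the equation defines an affine subspace of $\cP$ of codimension $\dim_\R\Delta$. So the set of triples has dimension at most $\dim\cP+1$.

Every nonempty fibre of the map $(G,u,\omega)\mapsto(G,|u|)$ contains a circle, by equivariance. Hence $\dim Y\leq\dim\cP$. Since $\cB\times\{0\}\subset\overline Y\setminus Y$, the lemma follows.
\end{proof}

We come to the central estimate. The obstacle in its proof is that Lemma \ref{interpolation} deteriorates when cells are almost synchronous. We shall make the closest cells exactly synchronous and interpolate at the others. The exponent $\nu$ is chosen so that there is always a suitable dividing scale.

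\begin{theorem}\label{lojasiewicz}
If $G_f\notin\cB$, then for all $(u,\lambda,\omega)$ near $(0,0,\omega_0)$,
$$|u|\leq C\left(|\lambda|^{1/\mu}+|g(u;\lambda,\omega)|^{1/\nu}\right).$$
\end{theorem}
\begin{proof}
Suppose not. Then there is a sequence $(u,\lambda,\omega)\to(0,0,\omega_0)$, whose index we suppress, with
$$s:=|u|>0\,,\qquad\lambda=o(s^\mu)\,,\qquad g(u;\lambda,\omega)=o(s^\nu)\,.$$
Lemma \ref{absorption} gives $G'\in\cP$ with $G'(u)=S_{\lambda,\omega}u$ and $\|G'\|\leq C|\lambda|s^{-\mu}\to0$. By (\ref{expansion}), the maps $G:=G_{\lambda,\omega}+G'$ satisfy
\begin{align}\label{approximate}
G\to G_f\qquad\mbox{and}\qquad(L-i\omega)u+G(u)=o(s^\nu)\,.
\end{align}
We will deduce that $G_f\in\cB$.

\medskip\noindent
{\it Step 1: ordering the cells.} We order $K$ by the farthest point rule \cite{Gonzalez}. Choose $p_1$ arbitrarily. Given $p_1,\ldots,p_t$, let $p_{t+1}$ be a remaining cell at maximal $\delta^u$-distance from $\{p_1,\ldots,p_t\}$, and call this distance $\rho_t$. Put $\rho_m:=0$. Then $C\geq\rho_1\geq\ldots\geq\rho_m$. Every cell lies within distance $\rho_t$ of one of $p_1,\ldots,p_t$, and for $t<m$ any two of $p_1,\ldots,p_{t+1}$ are at least $\rho_t$ apart.

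\medskip\noindent
{\it Step 2: choosing a scale.} Put $D_t:=s^{2t}\rho_1\cdots\rho_{t-1}$, so that $D_1=s^2$. Examine $t=1,2,\ldots$ in turn. If $\liminf\rho_t/D_t=0$, then set $l:=t$, pass to a subsequence along which $\rho_l=o(D_l)$, and stop. Otherwise $\rho_t\geq cD_t>0$ eventually, and hence
$$D_{t+1}=s^2\rho_tD_t\geq cs^2D_t^2\,.$$
The process stops at some $l\leq m$, because $\rho_m=0$. By induction $D_t\geq cs^{2^{t+1}-2}$ for $t\leq l$. We conclude that
\begin{align}\label{scale}
\rho_l=o(D_l)\qquad\mbox{and}\qquad s^\nu\leq CsD_l\,.
\end{align}
In particular $\rho_l\to0$, and $\rho_l=o(\rho_{l-1})$ if $l\geq2$.

\medskip\noindent
{\it Step 3: synchronizing the close cells.} By Lemma \ref{phases}, for each cell $p$ there are $i(p)\leq l$ and $\zeta_p\in\Omega$ with
$$|\pi_pu-\zeta_p\pi_{p_{i(p)}}u|\leq C\rho_ls\,.$$
The equations $\pi_pv=\zeta_p\pi_{p_{i(p)}}v$, for $p\in K$, form one of finitely many homogeneous linear systems on $E$. Hence they have a solution $v\in E$ with $|v-u|\leq C\rho_ls$. We have $|v|=s(1+o(1))$. Because $\rho_l=o(\rho_{l-1})$, we also have $\delta^v(p_i,p_j)\geq\frac12\delta^u(p_i,p_j)>0$ for distinct $i,j\leq l$. Thus $p_1,\ldots,p_l$ represent $v$.

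Fix $i\leq l$. For $t<l$, the triangle inequality shows that at most one of $p_1,\ldots,p_{t+1}$ has $\delta^u$-distance less than $\rho_t/2$ to $p_i$. So the $t$-th largest of the $l-1$ numbers $\delta^u(p_i,p_j)$, with $j\leq l$ and $j\neq i$, is at least $\rho_t/2$. It follows that
\begin{align}\label{product}
\prod_{j\leq l,\ j\neq i}\delta^v(p_i,p_j)\geq c\,\rho_1\cdots\rho_{l-1}\,.
\end{align}

\noindent
{\it Step 4: removing the remainder.} The vector $b:=(L-i\omega)v+G(v)$ lies in $\Delta(v)$ by (\ref{invariance}). From (\ref{approximate}) and (\ref{scale}) we obtain
$$|b|\leq o(s^\nu)+C\rho_ls=o(sD_l)\,.$$
Lemma \ref{interpolation} and (\ref{product}) provide $G''\in\cP$ with $G''(v)=b$ and
$$\|G''\|\leq\frac{C|b|}{s^{2l+1}\rho_1\cdots\rho_{l-1}}=\frac{C|b|}{sD_l}\to0\,.$$
Now $(L-i\omega)v+(G-G'')(v)=0$. So the points $(G-G'',|v|)$ lie in $Y$, and they converge to $(G_f,0)$. This means that $G_f\in\cB$, a contradiction.
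\end{proof}

Combining the theorem with (\ref{residual}), we obtain the estimate announced in the introduction.

\begin{corollary}\label{response}
If $K$ is critical and $G_f\notin\cB$, then the small periodic solutions of (\ref{forced}) satisfy (\ref{key}). If $K$ is not critical, then they satisfy $\|x\|\leq C\|h\|$.
\end{corollary}

\section{Analysis of the network}\label{sec:network}
We return to the full network (\ref{network}), and write $L_K$ for the diagonal block of its linearization that belongs to the component $K$. For a cell $p$ we define
\begin{align}\label{Qp}
Q_p:=\max\ \mu(K_1)\,\nu(K_2)\cdots\nu(K_t)\,.
\end{align}
The maximum runs over all sequences of distinct critical components in which each is upstream of the next and $K_t$ is upstream of $p$. This allows $p\in K_t$. Let $r$ be the largest of the numbers $\nu(K)$, and let $J$ be the space of polynomial maps $V^{k+1}\to V$ of degree at most $r$ that vanish at $0$. The precise form of our main result reads as follows.

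\begin{theorem}\label{mainthm2}
Assume {\rm (H)}. There is a closed semialgebraic set $\cZ\subset J$ of codimension at least two with the following property. Let $\lambda=0$ be a Hopf point, and assume that the Taylor polynomial of degree $r$ of $f(\cdot\,;0)$ is not in $\cZ$. Then all small periodic solutions of (\ref{network}) satisfy
$$\|x_p\|\leq C|\lambda|^{1/Q_p}$$
for every cell $p$ that has a critical component upstream, and $x_p\equiv0$ for every other cell. Moreover, if a source with one cell is critical, then only sources are critical.
\end{theorem}
\begin{proof}
Let $Z\subset\End(V)^{k+1}$ be the union of the sets $Z_K$ of Proposition \ref{readout} and of the set of $\fa$ for which $\fa_0+\ldots+\fa_k$ shares an eigenvalue with $L_K$ for some component $K$ that is not a source.

The latter set is algebraic and shift invariant. To see that it is a proper subset, take all $\fa_i={\rm id}$. For a component that is not a source, $B_0+\ldots+B_k$ is an irreducible nonnegative matrix whose row sums are at most $k+1$, with at least one strict inequality. Its spectral radius is therefore less than $k+1$. Thus $Z$ is semialgebraic and shift invariant, with empty interior. The last claim of the theorem holds for $\fa\notin Z$, because a source with one cell has $L_K=\fa_0+\ldots+\fa_k$.

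Let $\mathcal H$ be the set of $\fa$ for which (\ref{matrix}) has an eigenvalue on the imaginary axis. It meets each line $t\mapsto(\fa_0+t\,{\rm id},\fa_1,\ldots,\fa_k)$ in finitely many points. Hence $\mathcal H$ has codimension at least one, and $\mathcal H\cap Z$ has codimension at least two. Let $\cZ_0\subset J$ consist of the polynomials with linear part in $\mathcal H\cap Z$.

For a component $K$, let $\cZ_K\subset J$ consist of the polynomials with linear part outside $Z$ for which there is an $\omega_0>0$ with these properties: $i\omega_0$ is an eigenvalue of $L_K$, the numbers $in\omega_0$ with $|n|\leq r$ and $n\neq\pm1$ are not, and $G_f\in\cB$. Here $G_f$ is computed from (\ref{recursion}), which involves only these harmonics. The projection $P$, the resolvents, the space $\cP$ and the set $\cB$ are all given by first order formulas in $(\fa,\omega_0)$, so $\cZ_K$ is semialgebraic.

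The linear parts of the elements of $\cZ_K$ lie in $\mathcal H$, and each admits finitely many $\omega_0$. For fixed $(\fa,\omega_0)$, Propositions \ref{readout} and \ref{structure} and Lemma \ref{dimension} show that $G_f\in\cB$ defines a set of nonlinear coefficients of positive codimension. So $\cZ_K$ has codimension at least two. We let $\cZ$ be the closure of the union of $\cZ_0$ and all $\cZ_K$.

For $f$ as in the theorem, Corollary \ref{response} now applies to every component. Given a small periodic solution of (\ref{network}), its part $x_K$ solves (\ref{forced}) with
$$\|h\|\leq C\max\{\|x_q\|\ |\ q\notin K\ \mbox{is upstream of}\ K\}\,,$$
where $h=0$ if $K$ is a source. We use induction along the upstream order. Suppose first that no other critical component is upstream of $K$. Then $h=0$, so $\|x_K\|\leq C|\lambda|^{1/\mu(K)}$ if $K$ is critical, and $x_K=0$ if it is not. In the remaining case $\|h\|\leq C|\lambda|^{1/Q'}$, with $Q'$ the largest $Q_q$ of the cells $q\notin K$ upstream of $K$. We then obtain $\|x_K\|\leq C|\lambda|^{1/Q}$, with $Q=\max\{\mu(K),\nu(K)Q'\}$ if $K$ is critical and $Q=Q'$ if it is not. In all cases this agrees with (\ref{Qp}).
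\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Sard's theorem, a dense set of families $f$ has Taylor polynomials outside $\cZ$ for all $\lambda$ in a given compact interval. This set is open because $\cZ$ is closed. So the hypothesis of Theorem \ref{mainthm2} is generic.

A strongly connected network consists of one source, so $Q_p=2$ for all $p$. This proves part 1.

For parts 2 and 3, consider a sequence $K_1,\ldots,K_t$ as in (\ref{Qp}), with sizes $m_1,\ldots,m_t$ and total size $M$. We have
$$\mu(K_1)\leq2\cdot3^{m_1-1}\qquad\mbox{and}\qquad\nu(K_i)\leq3^{m_i}\,.$$
For a component with at least two cells, either right hand side can be multiplied by $\frac79$. There are three cases.
\begin{itemize}
\item[1.] $K_1$ is not a source. Then $M\leq N-1$, and the product in (\ref{Qp}) is at most $2\cdot3^{M-1}\leq Q$. It is at most $\frac79Q$ unless $M=N-1$ and all $m_i=1$.
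\item[2.] $K_1$ is a source with $m_1\geq2$. Then $\mu(K_1)=2$, and the product is at most $2\cdot3^{M-m_1}\leq Q$. It is at most $\frac79Q$ unless $M=N$, $m_1=2$ and all other $m_i=1$.
\item[3.] $K_1$ is a source with one cell. Then $t=1$ by the last claim of Theorem \ref{mainthm2}, and the product is $2\leq\frac13Q$.
\end{itemize}
In the two exceptional situations, the components of the network are totally ordered. The first has at most two cells and the others have one. Consecutive components are then joined by an arrow, so the network is chain-like.
\end{proof}

\begin{remark}
By Theorem \ref{mainthm2}, in any network the cells of a source obey the square root law. Hypothesis (H) was used only in Proposition \ref{readout}, so its two alternatives may be checked separately for each component.
\end{remark}

Theorem \ref{lojasiewicz} also yields existence of solutions: an oscillation that starts upstream can always be continued through the feedback loops below it.

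\begin{proposition}\label{extension}
Under the hypotheses of Theorem \ref{mainthm2}, let $U$ be a set of cells that receives no input from outside $U$. For every $\varepsilon>0$, each sufficiently small periodic solution of the subnetwork $U$ extends to a solution of (\ref{network}) with the same period and $\|x\|<\varepsilon$.
\end{proposition}
\begin{proof}
It suffices to add one component $K$ whose inputs lie in $U\cup K$. Repeat the reduction of Section \ref{sec:reduced} with the given inputs $x_U(t)$ included in $F$. This produces a continuous map $\tilde g=g+\cO(\|x_U\|)$ on a small ball in $E$, whose zeros give periodic solutions of size $\cO(|u|+\|x_U\|)$. If $E=0$, we are done.

Otherwise, fix a small $\rho>0$. For $\lambda$ small enough, Theorem \ref{lojasiewicz} gives $|g|\geq c\rho^\nu$ on the sphere $|u|=\rho$. The map $g$ is odd, so by Borsuk's theorem it has odd degree on the ball $|u|<\rho$. For $\|x_U\|$ small enough, $\tilde g$ has the same degree, and hence a zero.
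\end{proof}

We use this to show that a component with feedback can amplify strongly once it is driven. In particular, no bound in terms of the number of components alone is possible.

\begin{proposition}\label{driven}
For every $m\geq2$ there is a network satisfying {\rm (H)}, with three components of sizes $1$, $1$ and $m$, in which a nonempty open set of Hopf bifurcations produces small periodic solutions with $\|x\|\geq c|\lambda|^{1/(2m)}$.
\end{proposition}
\begin{proof}
Take $\dim V\geq2m^2$ and cells $o,a,1,\ldots,m$. Let three input maps send $o$ and $a$ to $o$, and put
$$\sigma_1(j)=\max\{j-1,1\}\,,\qquad\sigma_2(j)=m\,,\qquad\sigma_3(1)=a\,,\qquad\sigma_3(j)=o\ \mbox{for}\ j\geq2\,.$$
The components are $\{o\}$, $\{a\}$ and $\{1,\ldots,m\}$. The eigenvalues of (\ref{matrix}) are those of $\fa_0$, of $\fa_0+\fa_1+\fa_2$ and of $\fa_0+\ldots+\fa_3$.

Assume that $\pm i\omega_0$ are simple eigenvalues of $\fa_0$ and that all other eigenvalues of these three matrices are off the imaginary axis. Let $v$ and $\ell$ be right and left eigenvectors of $\fa_0$ for $i\omega_0$. Assume that $\ell\fa_1v\neq0$ and $\ell\fa_3v\neq0$, and that $\dot x_a=f(x_a,0,0,0;\lambda)$ has a nondegenerate Hopf bifurcation. These conditions are open among Hopf points. The Taylor polynomials that they allow form a hypersurface in $J$, so we may in addition avoid $\cZ$.

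The classical Hopf theorem gives solutions with $x_o=0$, $\|x_a\|\sim|\lambda|^{1/2}$ and $\omega-\omega_0=\cO(|\lambda|)$. By Proposition \ref{extension} they extend to small periodic solutions of the network. Rescale time and put
$$y_0:=x_a\,,\qquad y_j:=x_{j+1}-x_j\ \mbox{for}\ 1\leq j<m\,,\qquad\varepsilon:=\|x\|\,.$$
Then $|\lambda|+|\omega-\omega_0|=\cO(\varepsilon)$. Subtracting the equations of consecutive cells gives
\begin{align}\label{differences}
\omega_0y_j'-\fa_0y_j=\fb_jy_{j-1}+\cO\big(\varepsilon(\|y_j\|+\|y_{j-1}\|)\big)\,,
\end{align}
with $\fb_1=-\fa_3$ and $\fb_j=\fa_1$ for $j\geq2$.

Call $y$ {\it almost harmonic} if $y=2\,{\rm Re}\,(zve^{it})+\cO(\varepsilon\|y\|)$ for some $z\in\C$. This holds whenever $\omega_0y'-\fa_0y=\cO(\varepsilon\|y\|)$, and in particular for $y_0$. Suppose that it holds for $y_{j-1}$. Applying $\ell$ to the first Fourier coefficient of (\ref{differences}) annihilates the left hand side. Since $\ell\fb_jv\neq0$, we find that $\|y_{j-1}\|\leq C\varepsilon\|y_j\|$. The right hand side of (\ref{differences}) is then $\cO(\varepsilon\|y_j\|)$, so $y_j$ is almost harmonic too. By induction,
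$$c|\lambda|^{1/2}\leq\|y_0\|\leq C\varepsilon^{m-1}\|y_{m-1}\|\leq C\|x\|^m\,.\qedhere$$
\end{proof}

Finally, the amplified steady states of \cite{RS13,GNR22} are also ruled out by strong connectivity, again at eigenvalues of any multiplicity.

\begin{theorem}\label{steady}
Let the network be strongly connected and assume {\rm (H)}. Suppose that $L$ is singular, and that the Taylor polynomial of degree $r$ of $f(\cdot\,;0)$ avoids a certain closed semialgebraic set of codimension at least two. Then all steady states near $(x;\lambda)=(0;0)$ satisfy $|x|\leq C|\lambda|^{1/2}$.
\end{theorem}
\begin{proof}
We repeat the argument over $\R$, with the following changes. Let $E$ be the generalized kernel of $L$, with spectral projection $P$. Omit $\omega$ and the requirement of equivariance, take $\Omega=\{1\}$, and put $\delta^u(p,q):=|\pi_pu-\pi_qu|/|u|$. Lemma \ref{phases} becomes trivial.

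In Section \ref{sec:reduced}, take $\Pi=P$, $\xi(u)=u$ and $R=-(L|_{\ker P})^{-1}(1-P)$. A readout now recovers $\pi_pu$ from the inputs of $p$ in the state $u$. It exists by the proof of Proposition \ref{readout}, after taking real parts. In Proposition \ref{structure} we use $f_j=\phi\circ T$.

In Lemma \ref{interpolation} we replace (\ref{lagrange}) by
$$\phi(X):=\sum_{i=1}^lb_{p_i}\frac{|X|^2}{|X_i|^2}\prod_{j\neq i}\frac{\langle X-X_j,X_i-X_j\rangle}{|X_i-X_j|^2}\,.$$
Its degrees lie between $2$ and $l+1$, and it obeys the stated bound, even with $s^{-(l+1)}$ in place of $s^{-(2l+1)}$. In Lemma \ref{dimension}, the pairs $(G,u)$ form a set of dimension at most $\dim\cP$, so that again $\dim Y\leq\dim\cP$. Lemma \ref{absorption}, Theorem \ref{lojasiewicz} and the construction of $\cZ$ are unchanged. As $\mu=2$ and $h=0$, the claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACPQS} A.~Ahmed, M.~Cameron, A.~Palacios, H.~Qi and S.~Sahoo, \emph{Effects of heterogeneity in two-cell feedforward networks}, arXiv:2602.12434 (2026).

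\bibitem{CMY} S.-N.~Chow, J.~Mallet-Paret and J.~A.~Yorke, \emph{Global Hopf bifurcation from a multiple eigenvalue}, Nonlinear Anal. \textbf{2} (1978), 753--763.

\bibitem{vdD} L.~van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{EG} T.~Elmhirst and M.~Golubitsky, \emph{Nilpotent Hopf bifurcations in coupled cell systems}, SIAM J. Appl. Dyn. Syst. \textbf{5} (2006), 205--251.

\bibitem{Field} M.~Field, \emph{Dynamics and symmetry}, Imperial College Press, 2007.

\bibitem{GNS} M.~Golubitsky, M.~Nicol and I.~Stewart, \emph{Some curious phenomena in coupled cell networks}, J. Nonlinear Sci. \textbf{14} (2004), 207--236.

\bibitem{GP} M.~Golubitsky and C.~Postlethwaite, \emph{Feed-forward networks, center manifolds, and forcing}, Discrete Contin. Dyn. Syst. \textbf{32} (2012), 2913--2935.

\bibitem{GPSZ} M.~Golubitsky, C.~Postlethwaite, L.-J.~Shiau and Y.~Zhang, \emph{The feed-forward chain as a filter-amplifier motif}, Coherent behavior in neuronal networks, Springer, 2009, 95--120.

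\bibitem{GS06} M.~Golubitsky and I.~Stewart, \emph{Nonlinear dynamics of networks: the groupoid formalism}, Bull. Amer. Math. Soc. \textbf{43} (2006), 305--364.

\bibitem{Gonzalez} T.~F.~Gonzalez, \emph{Clustering to minimize the maximum intercluster distance}, Theoret. Comput. Sci. \textbf{38} (1985), 293--306.

\bibitem{GNR22} S.~von der Gracht, E.~Nijholt and B.~Rink, \emph{Amplified steady state bifurcations in feedforward networks}, Nonlinearity \textbf{35} (2022), 2073--2120.

\bibitem{GNR25} S.~von der Gracht, E.~Nijholt and B.~Rink, \emph{Homogeneous coupled cell systems with high-dimensional internal dynamics}, arXiv:2510.06740 (2025).

\bibitem{NRS16} E.~Nijholt, B.~Rink and J.~Sanders, \emph{Projection blocks in homogeneous coupled cell networks}, arXiv:1612.05213 (2016).

\bibitem{NRS17} E.~Nijholt, B.~Rink and J.~Sanders, \emph{Center manifolds of coupled cell networks}, SIAM J. Math. Anal. \textbf{49} (2017), 4117--4148.

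\bibitem{RS13} B.~Rink and J.~Sanders, \emph{Amplified Hopf bifurcations in feed-forward networks}, SIAM J. Appl. Dyn. Syst. \textbf{12} (2013), 1135--1157.

\bibitem{RS14} B.~Rink and J.~Sanders, \emph{Coupled cell networks and their hidden symmetries}, SIAM J. Math. Anal. \textbf{46} (2014), 1577--1609.

\bibitem{RS15} B.~Rink and J.~Sanders, \emph{Coupled cell networks: semigroups, Lie algebras and normal forms}, Trans. Amer. Math. Soc. \textbf{367} (2015), 3509--3548.

\bibitem{Soares} P.~Soares, \emph{The lifting bifurcation problem on feed-forward networks}, arXiv:1712.01580 (2017).

\bibitem{Stewart} I.~Stewart, \emph{Synchrony-breaking bifurcation at a simple real eigenvalue for regular networks 2: higher-dimensional cells}, SIAM J. Appl. Dyn. Syst. \textbf{13} (2014), 129--156.

\bibitem{SG} I.~Stewart and M.~Golubitsky, \emph{Synchrony-breaking bifurcation at a simple real eigenvalue for regular networks 1: 1-dimensional cells}, SIAM J. Appl. Dyn. Syst. \textbf{10} (2011), 1404--1442.

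\end{thebibliography}
\end{document}
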